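\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{plain}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cell}{\langle\square\rangle}

\title{A Local Approach to the Two-Dimensional Abelian--Higgs Model}
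\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of He's theorem that the renormalized two-dimensional lattice Abelian--Higgs measures in Coulomb gauge are tight, uniformly in the lattice spacing and the volume. The nonlinear estimates take place in a box of bounded size and use ordinary Sobolev spaces. For the Higgs field, an energy estimate at frozen gauge field $A$ gives bounds that are polynomial in the local norms of $A$ and of its Wick square. For the gauge field, Gaussian domination controls $A$ and the upward fluctuations of $|A|^2$, and an integration by parts controls the downward fluctuations. These enter the Wick square only to an arbitrarily small power, so the degree of the polynomial is irrelevant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Abelian--Higgs model couples a gauge field $A\colon\R^2\to\R^2$ to a scalar field $\phi\colon\R^2\to\mathbb C$ through the formal Gibbs weight
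\[
\exp\Bigl(-\int_{\R^2}\tfrac12|\operatorname{curl}A|^2+\tfrac12|(\nabla+iA)\phi|^2+\tfrac14|\phi|^4\Bigr).
\]
To obtain a probability measure from it, one has to fix a gauge, cut off small and large distances, and renormalize. We use the lattice model of \cite{He26}, which we now recall.

Let $M\ge1$ and $0<\eps<1$ with $2\pi M/\eps\in2\mathbb N+1$, and let $\Lambda=\eps\Z^2/2\pi M\Z^2$. Fields on $\Lambda$ are also viewed as periodic fields on $\eps\Z^2$. We write $\int=\eps^2\sum$, $\langle f,f'\rangle=\int\bar ff'$, and
\[
\tau_jf=f(\cdot+\eps e_j),\qquad \partial_j=\eps^{-1}(\tau_j-1),\qquad D_{A,j}=\eps^{-1}(e^{i\eps A_j}\tau_j-1),\qquad \cL_A=\sum_jD_{A,j}^*D_{A,j}.
\]
Also $\nabla=(\partial_1,\partial_2)$, $\operatorname{div}=-\nabla^*$ and $-\Delta=\cL_0$. Fix a nonnegative $\chi\in C_c^\infty((-1,1)^2)$ that is positive on $[-\frac12,\frac12]^2$, and let $\chi_\eps$ be its restriction to the lattice, normalized by $\int\chi_\eps=1$. Let $\mathcal A^0$ be the space of real vector fields $A^0$ on $\Lambda$ with $\operatorname{div}A^0=0$ and $\int\chi_\eps A^0=0$, and let $\gamma$ be the Gaussian measure on $\mathcal A^0$ with density proportional to $\exp(-\frac12\|\nabla A^0\|_{L^2}^2)$. The renormalization constants are
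\[
a=\E^\gamma|A^0(0)|^2,\qquad b=2(1-\Delta)^{-1}(0,0),
\]
where kernels are taken with respect to $\int$. The lattice measure is the law of $(A,\phi)$, where $A=A^0+h$ with $h\in[0,M^{-1})^2$, under
\begin{equation}\label{eq:mu}
\mu^{\mathrm{YMH}}_{M,\eps}\propto e^{-U_A(\phi)}\,\gamma(dA^0)\,dh\,d\phi,\qquad
U_A(\phi)=\int_\Lambda\tfrac12|D_A\phi|^2+\tfrac14|\phi|^4-\bigl(\tfrac a2+b\bigr)|\phi|^2 .
\end{equation}
We write $\E$ for the corresponding expectation.

Let $0<\nu\ll1$ and $\rho(x)=(1+|\nu x|^2)^{-2}$. The weighted H\"older--Besov norms on $\R^2$ are $\|f\|_{\mathcal C^s(\rho^r)}=\sup_{i\ge-1}2^{si}\|\rho^r\Delta_if\|_{L^\infty}$, with Littlewood--Paley blocks $\Delta_i$. A lattice field is extended to $\R^2$ by $\mathcal E^\eps f=\mathcal F^{-1}(\psi(\eps\,\cdot)\hat f)$, where $\hat f$ is its periodic Fourier transform and $\psi\in C_c^\infty(\R^2)$ is the cutoff fixed in \cite{He26}. No further property of $\psi$ will matter. We reprove the main result of that paper.

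\begin{theorem}[{\cite[Theorem~1.1]{He26}}]\label{thm:main}
As $M$ and $\eps$ range over all values allowed above, the measures $\mathcal E^\eps_\#\mu^{\mathrm{YMH}}_{M,\eps}$ form a tight family on $\mathcal C^{-\nu}(\rho^{1+\nu};\R^2)\times\mathcal C^{-\nu}(\rho^{2+\nu};\mathbb C)$.
\end{theorem}

\subsection{Uniform bounds}
Tightness will follow from a moment bound, in which the weight $\rho$ suffices for both fields.

\begin{theorem}\label{thm:bound}
For every $\kappa>0$,
\[
\sup_{M,\eps}\E\bigl[\|\mathcal E^\eps A\|_{\mathcal C^{-\kappa}(\rho)}+\|\mathcal E^\eps\phi\|_{\mathcal C^{-\kappa}(\rho)}\bigr]<\infty .
\]
\end{theorem}

\subsection{Main difficulties and proof strategy}
Gaussian domination bounds all moments of $A$ in $\mathcal C^{-\kappa}$ before anything is known about $\phi$. It does not bound the Wick square $|A|^2-a$ from below. Indeed, the field $A\equiv0$ satisfies every domination inequality and leaves the divergent counterterm $a$ uncompensated. The difficulty is to exclude such a loss of fluctuations.

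\textbf{Estimates for the Higgs field.}
We freeze $A$ and look at one box. Let $R$ measure the size of $A$ and $|A|^2-a$ in $\mathcal C^{-\kappa}$ on that box. There, $\cL_A-a$ differs from $-\Delta$ by a form that is bounded on $H^{3/5}$ by $CR$. The usual energy estimate for $\Phi^4_2$ therefore applies. It bounds $\phi$, and then the mean current, by some power $R^q$. We make no attempt to keep $q$ small.

\textbf{Estimates for the gauge field.}
We expand $A$ in Haar differences $d_nA$, so that averages of $|A|^2$ split into sums of squares. By Gaussian domination, each of these squares rarely exceeds its Gaussian mean by much. It is then enough to know that its actual mean is close to the Gaussian one. Integration by parts bounds the difference by $2^{-n/3}\E R^q$, up to a logarithm in the position of the box. We use this information only at very fine scales, and the a priori bound on $A$ at all other scales. The outcome is an inequality of the form $\E R^q\lesssim(\E R^q)^{1/2}$.

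\subsection{Relation to earlier work}
Brydges, Fr\"ohlich and Seiler \cite{BFS79,BFS80,BFS81} constructed the model in the plane for gauge-invariant observables. The diamagnetic inequality and the cancellation in the vacuum polarization, both used below, go back to their work. The form of Gaussian domination that we use is due to Chandra and Chevyrev \cite{CC24}, and its adaptation to \eqref{eq:mu} is in \cite[Appendix~D]{He26}. We include the short proof.

Theorem~\ref{thm:main} was first proved in \cite{He26}, by two nested forward--backward SDEs. That proof applies Gaussian domination to the low frequencies of $A$. It closes the remaining estimates by keeping a small power of the $H^1$ norm of the gauge shift throughout, which requires weighted covariant Sobolev spaces, frequency localizers and estimates for random-walk bridges. None of these is needed here. We retain from \cite{He26} the plan of estimating first the conditional Higgs field and then the force that it exerts on $A$.

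On the torus, the measure was constructed variationally in \cite{BCCKM26}, and the Langevin dynamics was controlled globally in \cite{BC24} and, for non-Abelian groups, in \cite{BCHZ26}. Our Gaussian reference field and its resolvent expansion are local lattice versions of those in \cite{BCCKM26}. See also \cite{MM22} for the renormalized magnetic Laplacian and \cite{EMR24} for Wick powers built on a singular Schr\"odinger operator. Section~\ref{sec:higgs} follows the method of Da Prato and Debussche \cite{DD03}, with energy estimates as in \cite{MW17} and stationary lattice dynamics as in \cite{GH21}.

What we add is the treatment of the Wick square in Sections~\ref{sec:squares} and~\ref{sec:closing}. It makes arbitrary polynomial losses harmless, and this is what allows the rest to be elementary. No result of the papers above is used without proof.

\subsection{Discussion}
Our argument bypasses the forward--backward representation of \cite{He26} and does not reprove it. Like that paper, it leaves the uniqueness of limit points open. Gaussian domination relies on the gauge group being Abelian.

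\section{Preliminaries}

\subsection{Parameters and dyadic squares}
Fix $0<\kappa\le\frac1{10}$. Implicit constants may depend on $\kappa,\nu,\chi,\psi$ and on exponents such as $p$ and $\lambda$. They never depend on $M$, $\eps$, $A$ or the position in the plane.

If $\eps\le\frac1{100}$, choose $n_*$ such that $\ell:=2^{n_*}\eps\in(\frac14,\frac12]$. Otherwise let $n_*=0$ and $\ell=\eps$. A \emph{cell} is a set $\square=(z+[0,\ell)^2)\cap\eps\Z^2$ with $z\in\ell\Z^2$, and we put $\cell=2+|z|$. For $0\le n\le n_*$, let $\cD_n(\square)$ be the partition of $\square$ into $4^n$ equal squares. Let $u_Q$ be the average of $u$ over $Q$, let $\Pi_n$ replace $u$ by $u_Q$ on each square $Q$ of generation $n$, and let $d_n=\Pi_{n+1}-\Pi_n$. Note that $\Pi_{n_*}$ is the identity. For a finite union $D$ of cells and $0<\lambda<1$, set
\[
\|u\|_{\lambda,D}=\max_{0\le n\le n_*}2^{-\lambda n}\|\Pi_nu\|_{L^\infty(D)} .
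\]
This is our local $\mathcal C^{-\lambda}$ norm. Clearly
\begin{equation}\label{eq:trivial}
\|u\|_{L^\infty(D)}\le\eps^{-\lambda}\|u\|_{\lambda,D},\qquad
\|u\|_{\lambda,\square}^p\le\sum_n2^{-\lambda pn}\sum_{Q\in\cD_n(\square)}|u_Q|^p .
\end{equation}
The Poincar\'e inequality on lattice squares gives
\begin{equation}\label{eq:poincare}
\|d_nf\|_{L^p(D)}\lesssim2^{-n}\|\nabla f\|_{L^p(D)},\qquad p\in\{1,2\}.
\end{equation}

\begin{lemma}\label{lem:dual}
For every $N\ge1$,
\[
\Bigl|\int_Duf\Bigr|\lesssim\|u\|_{\lambda,D}\,N^\lambda\bigl(\|f\|_{L^1(D)}+N^{-1}\|\nabla f\|_{L^1(D)}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\int_Duf=\int_D(\Pi_0u)f+\sum_n\int_D(\Pi_{n+1}u)\,d_nf$. Use $\|d_nf\|_{L^1}\le2\|f\|_{L^1}$ if $2^n\le N$, and \eqref{eq:poincare} otherwise.
\end{proof}

\subsection{Discrete Sobolev spaces}
In the rest of this section, and wherever the torus $\T$ below appears, we assume $\eps\le\frac1{100}$. Fix a cell $\square$. Let $\cB_i$ be the block of $(2i+1)^2$ cells centred at $\square$, and let $\cB=\cB_4$. For $1\le i\le4$, take a smooth cutoff $0\le\zeta_i\le1$ that equals $1$ within distance $\ell/4$ of $\cB_{i-1}$ and vanishes beyond distance $\ell/2$. We abbreviate $\zeta=\zeta_4$.

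The side of $\cB$ is less than $5$, so $\cB$ embeds in $\Lambda$. Gluing opposite sides of $\cB$ produces a discrete torus $\T$ of bounded size. Functions on $\cB$ are regarded as functions on $\T$. For functions that vanish near the boundary of $\cB$, difference operators on $\T$ and on $\Lambda$ agree. On $\T$ we set
\[
\Gamma=(1-\Delta)^{1/2},\qquad G=\Gamma^{-2},\qquad\|f\|_{H^s}=\|\Gamma^sf\|_{L^2},\qquad[O]_r=\|\Gamma^{-r}O\Gamma^{-r}\|_{L^2\to L^2}.
\]
Thus $[O]_r$ is the norm of an operator $O$ as a form on $H^r$, and it decreases in $r$. We write $G(x-y)$ for the kernel of $G$. The symbol of $\Gamma^2$ is $\omega(p)=1+2\eps^{-2}\sum_j(1-\cos\eps p_j)\asymp1+|p|^2$, for $p\in[-\pi/\eps,\pi/\eps]^2$.

The following standard facts hold uniformly in $\eps$.
\begin{enumerate}
\item $H^s\subset L^p$ and $L^{p'}\subset H^{-s}$ if $2\le p\le\infty$ and $s>1-2/p$, by the Hausdorff--Young and H\"older inequalities.
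\item Multiplication by $\zeta_i$ is bounded on $H^s$ for $|s|\le2$, and $[\Delta,\zeta_i]$ maps $H^{s+1}$ to $H^s$ for $0\le s\le1$. Moreover $\|gf\|_{H^s}\lesssim\|g\|_{H^{3/2}}\|f\|_{H^s}$ for $0\le s\le1$. These follow from the Leibniz rule, (1), interpolation and duality.
\item The Schatten norm $\|\Gamma^{-s}\|_{\mathfrak S_p}$ is bounded if $sp>2$. Hence, by H\"older's inequality for Schatten norms,
\begin{equation}\label{eq:schatten}
\|\Gamma^{-s}O\Gamma^{-t}\|_{\mathfrak S_p}\lesssim[O]_r\qquad\text{if } s,t>r,\quad p\ge1,\quad s+t-2r>2/p .
\end{equation}
\end{enumerate}

\subsection{The covariant Laplacian}
For a real vector field $B$, define the self-adjoint operators
\[
P_B=\frac1{i\eps}\sum_j(B_j\tau_j-\tau_j^*B_j),\qquad T_B=\frac12\sum_j(B_j\tau_j+\tau_j^*B_j).
\]
Products and functions of vector fields are taken componentwise. With $\mathsf s=\eps^{-1}\sin\eps A$ and $\mathsf c=2\eps^{-2}(1-\cos\eps A)$, we have
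\begin{equation}\label{eq:W}
W:=\cL_A-a+\Delta=P_{\mathsf s}+T_{\mathsf c}-a,\qquad
W_g:=\frac d{dt}\Big|_{t=0}\cL_{A+tg}=P_{g\cos\eps A}+T_{2g\mathsf s}.
\end{equation}
Note that $\zeta P_A\zeta=P_{\tilde A}$, where $\tilde A_j=\zeta(\tau_j\zeta)A_j$. We measure the gauge field by
\[
R=R_\square=\bigl(1+\|A\|_{\kappa,\cB}\bigr)^3+\bigl\||A|^2-a\bigr\|_{\kappa,\cB}.
\]

\begin{lemma}\label{lem:forms}
Let $\operatorname{div}A=0$, let $u$ be a function on $\cB$, and let $g$ be a real vector field supported in $\operatorname{supp}\zeta_1$. Then
\begin{gather}
\|u\|_{H^{-1/4}}\lesssim[u]_{1/4}\lesssim\|u\|_{\kappa,\cB},\label{eq:mult}\\
[P_{\tilde A}]_{3/5}+[\zeta W\zeta-P_{\tilde A}]_{1/4}\lesssim R,\qquad
[P_g]_{3/5}+[W_g-P_g]_{1/4}\lesssim R\,\|g\|_{H^{3/2}}.\label{eq:forms}
\end{gather}
\end{lemma}

\begin{proof}
For dyadic $N\ge1$, let $f_N$ be the projection of $f$ to the frequencies where $N\le\omega^{1/2}<2N$. Then $\|\nabla^kf_N\|_{L^2}\lesssim N^k\|f_N\|_{L^2}$. For $N\le N'$, Lemma~\ref{lem:dual} at scale $N'$ gives
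\[
|\langle f_N,uf'_{N'}\rangle|\lesssim\|u\|_{\kappa,\cB}\,N'^\kappa\|f_N\|_{L^2}\|f'_{N'}\|_{L^2}.
\]
By symmetry and $\kappa<\frac14$, summing over $N,N'$ bounds $[u]_{1/4}$. The first inequality in \eqref{eq:mult} follows by applying $u$ to the constant function.

Next,
\begin{equation}\label{eq:P}
i\langle f,P_Bf'\rangle=\sum_j\int B_j\bigl(\bar f\partial_jf'-f'\partial_j\bar f\bigr)=\sum_j\int B_j\bigl(\partial_j(\bar ff')-(f'+\tau_jf')\partial_j\bar f\bigr).
\end{equation}
The middle expression and fact (2) give $[P_g]_{1/2}\lesssim\|g\|_{H^{3/2}}$. For $B=A$ the term $\partial_j(\bar ff')$ drops out, because $\operatorname{div}A=0$. Applying Lemma~\ref{lem:dual} to the remaining term, we find for $N\le N'$ that
\[
|\langle\zeta f_N,P_A\zeta f'_{N'}\rangle|\lesssim R\,NN'^\kappa\|f_N\|_{L^2}\|f'_{N'}\|_{L^2}.
\]
Since $NN'^\kappa\le(NN')^{(1+\kappa)/2}$ and $(1+\kappa)/2<\frac35$, self-adjointness and summation give $[P_{\tilde A}]_{3/5}\lesssim R$.

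It remains to treat the lattice corrections. By \eqref{eq:trivial} and Taylor's formula, on $\cB$,
\begin{equation}\label{eq:taylor}
|\mathsf s-A|+|\cos\eps A-1|\lesssim\eps R,\qquad|\mathsf c-A^2|\lesssim R,\qquad|A|^2\lesssim\eps^{-1/4}R .
\end{equation}
Moreover $[P_B]_0\lesssim\eps^{-1}\|B\|_{L^\infty}$ and $[T_B]_0\lesssim\|B\|_{L^\infty}$. From $\|\tau_jf-f\|_{L^2}\lesssim\eps^{1/4}\|f\|_{H^{1/4}}$ we also get $[T_B-B_1-B_2]_{1/4}\lesssim\eps^{1/4}\|B\|_{L^\infty}$. These bounds and \eqref{eq:mult} control each term in
\[
W-P_A=P_{\mathsf s-A}+T_{\mathsf c-A^2}+(T_{A^2}-|A|^2)+(|A|^2-a),\qquad W_g-P_g=P_{g(\cos\eps A-1)}+T_{2g\mathsf s}.
\]
For the last term we use $[\mathsf s_j]_{1/4}\lesssim R$ and fact (2).
\end{proof}

\section{The lattice Abelian--Higgs model and its gauge marginal}

For an arbitrary real vector field $A$ on $\Lambda$, define
\[
\cZ(A)=\int e^{-U_A(\phi)}\,d\phi,\qquad\cZ_{\mathrm{av}}(A)=\int_{[0,M^{-1})^2}\cZ(A+h)\,dh .
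\]
Under \eqref{eq:mu}, the law of $A^0$ is proportional to $\cZ_{\mathrm{av}}\,d\gamma$. Given $A$, the law of $\phi$ is $\mu_A=\cZ(A)^{-1}e^{-U_A}d\phi$, and we write $\E^\phi$ for expectations at fixed $A$. The function $\cZ$ is smooth, positive and periodic in each variable $A_j(x)$. Multiplying $\phi$ by a phase shows that $\cZ$ is unchanged if a gradient or an element of $M^{-1}\Z^2$ is added to $A$. Hence $\cZ_{\mathrm{av}}$ is unchanged by adding gradients and arbitrary constants.

\begin{lemma}[Gaussian domination]\label{lem:GD}
For every real linear functional $F$ on $\mathcal A^0$, we have $\E e^{F(A^0)}\le\E^\gamma e^{F(A^0)}$.
\end{lemma}

The proof is in Appendix~\ref{app:GD}. The next lemma concerns only $\gamma$, and is proved in Section~\ref{sec:free}.

\begin{lemma}\label{lem:free}
For $Q\in\cD_n(\square)$, $x\in\square$ and real vector fields $f$ supported in $\square$,
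\[
\E^\gamma|A^0_Q|^2\lesssim n+\log\cell,\qquad\bigl|\E^\gamma|A^0(x)|^2-a\bigr|\lesssim\log\cell,\qquad\E^\gamma\langle d_nA^0,f\rangle^2\lesssim4^{-n}\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{corollary}\label{cor:GD}
\textup{(i)} For $0<\lambda<1$ and $p\ge1$, we have $\E\|A\|^p_{\lambda,\square}+\E^\gamma\|A^0\|_{\lambda,\square}^p\lesssim(\log\cell)^{p/2}$.

\textup{(ii)} Let $O$ be a linear map from $\mathcal A^0$ to a Euclidean space, and let $\sigma$ be the Hilbert--Schmidt norm of the covariance of $OA^0$ under $\gamma$. Then $Y=|OA^0|^2-\E^\gamma|OA^0|^2$ satisfies
\[
\E|Y|\le10\sigma-\E Y .
\]
\end{corollary}

\begin{proof}
(i) By Lemmas~\ref{lem:GD} and~\ref{lem:free}, under either measure $A^0_Q$ is subgaussian with variance parameter $O(n+\log\cell)$. Use \eqref{eq:trivial} with $p>2/\lambda$, and $|h|\le\sqrt2$.

(ii) Apply Lemma~\ref{lem:GD} to $F=\sqrt{2t}\,\xi\cdot OA^0$ and average over a standard Gaussian vector $\xi$. This gives $\E e^{tY}\le\E^\gamma e^{tY}$ for $t>0$. Let $\lambda_i$ be the eigenvalues of the covariance and take $t=1/(4\sigma)$. Then
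\[
\E^\gamma e^{tY}=\prod_ie^{-t\lambda_i}(1-2t\lambda_i)^{-1/2}\le e^{2t^2\sigma^2}=e^{1/8}.
\]
Thus $\E Y_+\le t^{-1}e^{1/8}\le5\sigma$, and $|Y|=2Y_+-Y$.
\end{proof}

The mean current, tested against a real vector field $g$, is
\[
\cJ_A(g)=-\frac d{dt}\Big|_{t=0}\log\cZ(A+tg)=\tfrac12\E^\phi\langle\phi,W_g\phi\rangle .
\]

\begin{lemma}[Integration by parts]\label{lem:IBP}
Let $g=g(A^0)$ be a real vector field on $\Lambda$ that depends linearly on $A^0$. Then
\[
\E\langle A^0,-\Delta g\rangle+\E\cJ_A(g)=\E^\gamma\langle A^0,-\Delta g\rangle .
\]
\end{lemma}

\begin{proof}
By the Helmholtz decomposition, $g$ is the sum of a gradient, a constant and a field $g^0\in\mathcal A^0$ that is linear in $A^0$. The first two summands affect neither $\langle A^0,-\Delta g\rangle$ nor the derivative of $\log\cZ_{\mathrm{av}}$ in the direction $g$. This derivative equals $-\E[\cJ_A(g)\,|\,A^0]$. Integration by parts on $\mathcal A^0$ now shows that both sides equal the trace of $A^0\mapsto g^0$.
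\end{proof}

We shall also need a crude bound, to handle coarse lattices and the edge of a cutoff.

\begin{lemma}\label{lem:crude}
For every $A$, we have $\max_x\E^\phi|\phi(x)|^2\lesssim\eps^{-1}$.
\end{lemma}

\begin{proof}
Let the maximum $t$ be attained at $x$. Integration by parts in $\phi(x)$ gives
\[
\E^\phi\Re\bigl[\bar\phi\,\cL_A\phi\bigr](x)+\E^\phi|\phi(x)|^4-(a+2b)t=2\eps^{-2}.
\]
The first term is nonnegative, by Cauchy--Schwarz and the choice of $x$. Hence $t^2\le2\eps^{-2}+(a+2b)t$. Finally $a,b\lesssim\log(2/\eps)$, by Lemma~\ref{lem:free} and the Fourier series for $b$.
\end{proof}

\section{Estimates of the Higgs field}\label{sec:higgs}

Fix a cell $\square$ and a divergence-free field $A$. We write
\[
x\preceq y\qquad\text{if}\qquad x\le CR^qy
\]
for some $C$ and $q$ that depend only on the fixed parameters and exponents.

By \eqref{eq:forms}, interpolation and Young's inequality,
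\[
|\langle f,\zeta W\zeta f\rangle|\le CR\|f\|_{H^1}^{6/5}\|f\|_{L^2}^{4/5}\le\tfrac12\|f\|_{H^1}^2+m\|f\|_{L^2}^2,\qquad m:=C'R^{5/2}.
\]
We can therefore define on $\T$
\begin{equation}\label{eq:H}
K=\zeta W\zeta+m,\qquad\cH=\Gamma^2+K\ge\tfrac12\Gamma^2 .
\end{equation}
We have $[K]_{3/5}+[K-P_{\tilde A}]_{1/4}\preceq1$, and two applications of the resolvent identity give
\begin{equation}\label{eq:resolvent}
\cH^{-1}=G-GKG+GK\cH^{-1}KG .
\end{equation}
Let $X$ be the complex Gaussian field on $\T$ with density proportional to $\exp(-\frac12\langle X,\cH X\rangle)$, so that $\E^\phi X(x)\overline{X(y)}=2\cH^{-1}(x,y)$. Set
\[
\|\Xi\|=1+\|X\|_{\kappa,\cB}+\|X^2\|_{\kappa,\cB}+\bigl\||X|^2-b\bigr\|_{\kappa,\cB}+\bigl\|(|X|^2-2b)X\bigr\|_{\kappa,\cB}.
\]

\begin{lemma}\label{lem:wick}
For every $p\ge1$, we have $\E^\phi\|\Xi\|^p\preceq1$.
\end{lemma}

The proof is in Section~\ref{sec:wick}. The aim of the present section is the following estimate.

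\begin{proposition}\label{prop:higgs}
There is a coupling of $\phi\sim\mu_A$ and $X$ such that $w=\zeta_2(\phi-X)$ satisfies
\[
\E^\phi\|w\|_{H^1}^2+\E^\phi\|w\|_{H^{5/4}}^{5/4}\preceq1 .
\]
In particular, $\E^\phi\|\phi\|_{\kappa,\square}\preceq1$.
\end{proposition}

The last assertion follows from the first, Lemma~\ref{lem:wick} and $H^{5/4}\subset L^\infty$.

\subsection{The coupling}
Let $\mathbb B$ be a standard Brownian motion in $L^2(\Lambda;\mathbb C)$, viewed as a real Hilbert space. The finite-dimensional Langevin equation
\[
d\phi=-\bigl[(\cL_A-a)\phi+(|\phi|^2-2b)\phi\bigr]dt+\sqrt2\,d\mathbb B
\]
has a confining drift and preserves $\mu_A$. Take a stationary solution indexed by $t\in\R$, and put
\[
X_t=\sqrt2\int_{-\infty}^te^{-(t-s)\cH}\,d\mathbb B_s|_{\cB}.
\]
The pair $(\phi,X)$ is stationary and has the required marginals. The noise cancels in $v=\phi-X$. On $\operatorname{supp}\zeta_3$ we have $\cH=\cL_A-a+1+m$, and so there
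\begin{equation}\label{eq:v}
\partial_tv+(\cL_A-a)v+|v|^2v=F(v),
\end{equation}
where
\[
F(v)=(1+m)X-(|X|^2-2b)X-2(|X|^2-b)v-X^2\bar v-2X|v|^2-\bar Xv^2 .
\]

\subsection{Energy estimate}
Put $\theta=\zeta_3$, $y=\theta^2v$ and $\sE=1+\|y\|_{H^1}^2+\|\theta v\|_{L^4}^4$. We claim that
\begin{equation}\label{eq:energy}
\E^\phi\sE\preceq1 .
\end{equation}
Test \eqref{eq:v} with $\theta^4v$, and take real parts and expectations. All moments are finite, and the time derivative contributes nothing by stationarity. The cubic term contributes $\E^\phi\|\theta v\|_{L^4}^4$.

\smallskip\noindent(1) \emph{The linear term.} Expanding edge by edge,
\[
\Re\langle\theta^4v,(\cL_A-a)v\rangle=\langle y,(\cH-1-m)y\rangle-\sum_j\int(\partial_j\theta^2)^2\Re\bigl(\bar v\,e^{i\eps A_j}\tau_jv\bigr).
\]
Since $(\partial_j\theta^2)^2\lesssim\min(\theta,\tau_j\theta)^2+\eps^2$, this is at least
\[
\tfrac12\|y\|_{H^1}^2-C(1+m)\sE^{1/2}-C\eps^2\|v\|_{L^2(\cB)}^2 .
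\]
The last term has bounded expectation, by Lemma~\ref{lem:crude} and $\E^\phi|X(x)|^2\le4G(0)\lesssim\log(1/\eps)$.

\smallskip\noindent(2) \emph{The forcing.} The pairing $\langle\theta^4v,F(v)\rangle$ is a sum of terms $\int uf$. Here $\|u\|_{\kappa,\cB}\preceq\|\Xi\|$, and $f$ is $\theta^4$ times a monomial in $v,\bar v$ of degree $k\in\{1,2,3\}$. We show that
\begin{equation}\label{eq:f}
\|f\|_{L^1}\lesssim\sE^{3/4},\qquad\|\nabla f\|_{L^1}\lesssim\sE .
\end{equation}
The first bound follows from $|f|\le|\theta v|^k$. For $k\le2$ the second follows because $f$ is $\theta^{4-2k}$ times a monomial in $y,\bar y$. For $k=3$ we have $\theta^2f=\mathsf p(y)$ with a cubic monomial $\mathsf p$. Consider two neighbouring sites, labelled so that $\theta\le\theta'$ and $\theta'>0$, where primes denote values at the second site. Then
\[
|f'-f|\le\frac{|\mathsf p(y')-\mathsf p(y)|}{\theta'^2}+\Bigl(1-\frac{\theta^2}{\theta'^2}\Bigr)|f|\lesssim\bigl(|\theta v|^2+|\theta'v'|^2\bigr)|y'-y|+\eps|\theta v|^3 .
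\]
Hence $\|\nabla f\|_{L^1}\lesssim\|\theta v\|_{L^4}^2\|\nabla y\|_{L^2}+\|\theta v\|_{L^3}^3\lesssim\sE$, which proves \eqref{eq:f}. Lemma~\ref{lem:dual} with $N=\sE^{1/4}$ now gives
\[
|\langle\theta^4v,F(v)\rangle|\preceq\|\Xi\|\,\sE^{(3+\kappa)/4}.
\]

\smallskip
Combining (1) and (2) with H\"older's inequality and Lemma~\ref{lem:wick}, we get $\E^\phi\sE\preceq(\E^\phi\sE)^{(3+\kappa)/4}$. This proves \eqref{eq:energy}. Since $w=\zeta_2y$, it also proves the $H^1$ bound in Proposition~\ref{prop:higgs}.

\subsection{Schauder estimate}
Near $\operatorname{supp}\zeta_2$ we have $v=y$. Thus \eqref{eq:v} gives, on $\T$,
\[
(\partial_t+\Gamma^2)w=\mathsf f:=\zeta_2\bigl(y-\zeta W\zeta y-|y|^2y+F(y)\bigr)-[\Delta,\zeta_2]y .
\]
We claim that $\|\mathsf f\|_{H^{-3/5}}\preceq\|\Xi\|\,\sE^{3/4}$. For the linear terms use \eqref{eq:forms} and fact (2). For the cubic term use $L^{4/3}\subset H^{-3/5}$ and $\|y\|_{L^4}^4\le\sE$. For $F(y)$ use \eqref{eq:mult} together with
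\[
\|y^2\|_{H^{1/4}}\lesssim\|y^2\|_{L^2}+\|\nabla(y^2)\|_{L^{4/3}}\lesssim\|y\|_{L^4}^2+\|y\|_{L^4}\|\nabla y\|_{L^2}\lesssim\sE^{3/4}
\]
and the same bound for $|y|^2$. By \eqref{eq:energy} and Lemma~\ref{lem:wick}, it follows that $\E^\phi\|\mathsf f\|_{H^{-3/5}}^{5/4}\preceq1$.

By stationarity, $w_0=\int_0^\infty e^{-t\Gamma^2}\mathsf f_{-t}\,dt$. Since
\[
\|e^{-t\Gamma^2}\|_{H^{-3/5}\to H^{5/4}}\lesssim t^{-37/40}e^{-t/2}
\]
is integrable, Minkowski's inequality completes the proof of Proposition~\ref{prop:higgs}.\qed

\section{Estimates of the gauge field}\label{sec:gauge}

We continue to assume $\eps\le\frac1{100}$. The goal of this section is to control the random variable $R_\square$.

\begin{proposition}\label{prop:gauge}
For every $p\ge1$ and every cell, $\E R_\square^p\lesssim\cell$.
\end{proposition}

\subsection{Estimate of the current}
The current contains two logarithmically divergent terms. The following lemma, proved in Section~\ref{sec:loop}, says that they cancel.

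\begin{lemma}\label{lem:loop}
For real vector fields $g,B$ on $\T$,
\[
\bigl|2G(\eps e_1)\langle g,B\rangle-\Tr(P_gGP_BG)\bigr|\lesssim\|g\|_{H^{3/2}}\|B\|_{H^{-1/2}} .
\]
\end{lemma}

\begin{lemma}\label{lem:current}
If $\operatorname{div}A=0$ and $g$ is supported in $\operatorname{supp}\zeta_1$, then $|\cJ_A(g)|\preceq\|g\|_{H^{3/2}}$.
\end{lemma}

\begin{proof}
Let $\|g\|_{H^{3/2}}=1$, so that $[W_g]_{3/5}\preceq1$. We have $\phi=X+w$ at all sites on which $W_g$ acts. With traces taken over $\mathbb C$, this gives
\[
\cJ_A(g)=\Tr(W_g\cH^{-1})+\Re\E^\phi\langle W_gX,w\rangle+\tfrac12\E^\phi\langle w,W_gw\rangle .
\]

\noindent(1) \emph{The terms containing $w$.} The last term is $\preceq1$ by Proposition~\ref{prop:higgs}. By \eqref{eq:H} and \eqref{eq:schatten},
\[
\E^\phi\|W_gX\|_{H^{-5/4}}^2\le4\|\Gamma^{-5/4}W_g\Gamma^{-1}\|_{\mathfrak S_2}^2\preceq1,
\]
because $\frac54+1-\frac65>1$. As $W_gX$ is Gaussian, its fifth moment in $H^{-5/4}$ is also $\preceq1$. H\"older's inequality and Proposition~\ref{prop:higgs} then bound the middle term.

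\smallskip\noindent(2) \emph{The trace.} Insert \eqref{eq:resolvent}. By \eqref{eq:schatten},
\[
\|\Gamma^{-1}O\Gamma^{-1}\|_{\mathfrak S_3}\lesssim[O]_{3/5},\qquad\|\Gamma^{-1}O\Gamma^{-1}\|_{\mathfrak S_{3/2}}\lesssim[O]_{1/4}.
\]
Since $\|\Gamma\cH^{-1}\Gamma\|_{L^2\to L^2}\le2$, the first bound gives $|\Tr(W_gGK\cH^{-1}KG)|\preceq1$. The two bounds together, with \eqref{eq:forms}, allow us to replace $W_g$ by $P_g$ and $K$ by $P_{\tilde A}$ in $\Tr(W_gGKG)$, at a cost $\preceq1$.

Finally, $\Tr(P_BG)=0$ and $\Tr(T_BG)=G(\eps e_1)\int(B_1+B_2)$ for any $B$. So \eqref{eq:W} gives $\Tr(W_gG)=2G(\eps e_1)\langle g,\mathsf s\rangle$. By \eqref{eq:taylor} and $|G(\eps e_1)|\lesssim\log(1/\eps)$, we may replace $\mathsf s$ here by $A$, which equals $\tilde A$ on the support of $g$. What is left is
\[
2G(\eps e_1)\langle g,\tilde A\rangle-\Tr(P_gGP_{\tilde A}G).
\]
This is $O(R)$ by Lemma~\ref{lem:loop} and \eqref{eq:mult}.
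\end{proof}

\subsection{Estimate of the dyadic squares}\label{sec:squares}
For $k\le n<n_*$ and $Q\in\cD_k(\square)$, set
\[
Y_{n,Q}=\int_Q|d_nA^0|^2-\E^\gamma\int_Q|d_nA^0|^2,\qquad
\cY_\square=1+\sum_{0\le k\le n<n_*}2^{n/4-2k}\sum_{Q\in\cD_k(\square)}|Y_{n,Q}| .
\]

\begin{lemma}\label{lem:Y}
There is $q\ge1$, depending only on $\kappa$, such that $\E\cY_\square\lesssim\E R_\square^q+\log\cell$.
\end{lemma}

\begin{proof}
\emph{Step 1: The mean.} Let $u=\mathbf 1_\square\,d_nA^0$, and define
\[
g=\zeta_1Gu,\qquad r=-\zeta_1Gu-[\Delta,\zeta_1]Gu,\qquad\text{so that}\qquad-\Delta g=u+r .
\]
These fields are linear in $A^0$ and vanish near the boundary of $\cB$, so we may regard them as fields on $\Lambda$. Since $\langle A^0,u\rangle=\int_\square|d_nA^0|^2$, Lemma~\ref{lem:IBP} yields
\[
\E Y_{n,\square}=\E^\gamma\langle A^0,r\rangle-\E\langle A^0,r\rangle-\E\cJ_A(g).
\]
By \eqref{eq:poincare} and duality, $\|u\|_{H^{-1}}\lesssim2^{-n}\|u\|_{L^2}$. Interpolation and fact (2) then give
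\[
\|g\|_{H^{3/2}}+\|r\|_{H^{1/2}}\lesssim\|u\|_{H^{-1/2}}\lesssim2^{-n/2}\|u\|_{L^2}\lesssim2^{-n/3}\|A^0\|_{\kappa,\square}.
\]
We bound $\langle A^0,r\rangle$ by \eqref{eq:mult} and $\cJ_A(g)$ by Lemma~\ref{lem:current}. With Corollary~\ref{cor:GD}(i) for the Gaussian term, we obtain for some $q$ that
\begin{equation}\label{eq:mean}
|\E Y_{n,\square}|\lesssim2^{-n/3}\bigl(\E R_\square^q+\log\cell\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: The fluctuations.} Let $Q\in\cD_k(\square)$. Under $\gamma$, the covariance of $d_nA^0$ in $L^2(Q)$ has rank $O(4^{n-k})$. By Lemma~\ref{lem:free} its eigenvalues are $O(4^{-n})$, so its Hilbert--Schmidt norm is $O(2^{-n-k})$. We apply Corollary~\ref{cor:GD}(ii) to each of the $4^k$ squares and use $\sum_QY_{n,Q}=Y_{n,\square}$. This gives
\[
\sum_{Q\in\cD_k(\square)}\E|Y_{n,Q}|\lesssim2^{k-n}+|\E Y_{n,\square}| .
\]
Insert \eqref{eq:mean}, multiply by $2^{n/4-2k}$, and sum over $k$ and $n$.
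\end{proof}

\subsection{Estimate of the Wick square}\label{sec:closing}
The next lemma is the reason why the value of $q$ does not matter.

\begin{lemma}\label{lem:small}
For every $0<\lambda\le\kappa/32$,
\[
\bigl\||A|^2-a\bigr\|_{\kappa,\square}\lesssim\cY_\square^{8\lambda}\bigl(\|A\|_{\lambda,\square}^2+\log\cell\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q\in\cD_k(\square)$ and $k\le n\le n_*$. The decomposition $A=\Pi_nA+\sum_{n\le i<n_*}d_iA$ is orthogonal in $L^2(Q)$, and $d_iA=d_iA^0$. Subtracting the same decomposition under $\gamma$, we get
\[
(|A|^2-a)_Q=\bigl(|\Pi_nA|^2-\E^\gamma|\Pi_nA^0|^2\bigr)_Q+\bigl(\E^\gamma|A^0|^2-a\bigr)_Q+\frac1{|Q|}\sum_{n\le i<n_*}Y_{i,Q}.
\]
By Lemma~\ref{lem:free}, the first two terms are $\lesssim4^{\lambda n}(\|A\|_{\lambda,\square}^2+\log\cell)$. The last is $\lesssim16^k2^{-n/4}\cY_\square$, and it vanishes if $n=n_*$. Choose
\[
n=\min\bigl\{n_*,\lceil16k+4\log_2\cY_\square\rceil\bigr\}.
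\]
Then the last term is $O(1)$, and $4^{\lambda n}\lesssim2^{\kappa k}\cY_\square^{8\lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauge}]
We may assume that $p\ge q$, with $q$ as in Lemma~\ref{lem:Y}. Let $\Theta=\sup_\square\E R_\square^p/\cell$. For fixed $M$ and $\eps$ this is finite, because $R_\square\lesssim(1+\max_\Lambda|A|)^3+a$.

Take $\lambda=\min\{\kappa/32,1/(16p)\}$ and apply Lemma~\ref{lem:small} to the $81$ cells $\square'\subset\cB$. This gives
\[
R_\square^p\lesssim\bigl(\|A\|_{\lambda,\cB}+\log\cell\bigr)^{3p}\max_{\square'\subset\cB}\cY_{\square'}^{1/2}.
\]
By Cauchy--Schwarz, Corollary~\ref{cor:GD}(i) and Lemma~\ref{lem:Y},
\[
\E R_\square^p\lesssim(\log\cell)^{3p}\Bigl(\sum_{\square'\subset\cB}\E\cY_{\square'}\Bigr)^{1/2}\lesssim(\log\cell)^{3p}\cell^{1/2}(1+\Theta)^{1/2}.
\]
Hence $\Theta\lesssim(1+\Theta)^{1/2}$, and so $\Theta\lesssim1$.
\end{proof}

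\section{Tightness of the lattice Abelian--Higgs measures}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
It suffices to consider $\kappa\le\frac1{10}$. For every cell,
\[
\E\|A\|_{\kappa,\square}+\E\|\phi\|_{\kappa,\square}\lesssim\cell .
\]
For $A$ this is Corollary~\ref{cor:GD}(i). For $\phi$ it follows from Propositions~\ref{prop:higgs} and~\ref{prop:gauge} if $\eps\le\frac1{100}$, and from Lemma~\ref{lem:crude} otherwise. Consequently, for $f\in\{A,\phi\}$, the sum $\mathcal N(f)=\sum_\square\cell^{-4}\|f\|_{\kappa,\square}$ has uniformly bounded expectation.

Let $\varphi_i$ be the symbol of $\Delta_i$. Then
\[
\Delta_i\mathcal E^\eps f(x)=\int_{\eps\Z^2}k_i(x-y)f(y)\,dy,\qquad k_i=\mathcal F^{-1}\bigl(\varphi_i\,\psi(\eps\,\cdot)\bigr).
\]
The kernel $k_i$ vanishes unless $2^i\eps\lesssim1$. In that case $|k_i(x)|+2^{-i}|\nabla k_i(x)|\lesssim4^i(1+2^i|x|)^{-7}$. Apply Lemma~\ref{lem:dual} on each cell with $N=\max\{1,2^i\}$. Summing over the cells gives
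\[
|\Delta_i\mathcal E^\eps f(x)|\lesssim2^{\kappa i}\mathcal N(f)\int_{\eps\Z^2}\frac{4^i(1+|y|)^4}{(1+2^i|x-y|)^7}\,dy\lesssim2^{\kappa i}\mathcal N(f)\,\rho(x)^{-1}.
\]
Thus $\|\mathcal E^\eps f\|_{\mathcal C^{-\kappa}(\rho)}\lesssim\mathcal N(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the standard fact that the embedding $\mathcal C^{-\kappa}(\rho)\hookrightarrow\mathcal C^{-\nu}(\rho^r)$ is compact if $\kappa<\nu$ and $r>1$; see for example \cite[Lemma~2.23]{MP19}. Take $\kappa=\nu/2$ and $r\in\{1+\nu,2+\nu\}$, and apply Markov's inequality to Theorem~\ref{thm:bound}.
\end{proof}

\section{Stochastic estimates}

This section contains the three Gaussian computations used above. Frequencies are represented in $[-\pi/\eps,\pi/\eps)^2$. We twice use a comparison between sums and integrals. Suppose that $F$ is smooth and $2\pi\eps^{-1}\Z^2$-periodic, with $|\nabla F|\lesssim\omega^{-3/2}$. Then
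\begin{equation}\label{eq:riemann}
\frac1{|\T|}\sum_pF(p)=\frac1{(2\pi)^2}\int_{[-\pi/\eps,\pi/\eps]^2}F(p)\,dp+O(1),
\end{equation}
where $p$ runs over the dual lattice of $\T$, and likewise for $\Lambda$. This holds because both dual lattices have bounded mesh and $\int\omega^{-3/2}\lesssim1$.

\subsection{The free gauge field}\label{sec:free}
\begin{proof}[Proof of Lemma~\ref{lem:free}]
At each frequency $k\ne0$, the divergence-free fields form a complex line. So for a real function $f$ on $\Lambda$ with $\int f=0$,
\[
\E^\gamma\Bigl|\int fA^0\Bigr|^2=\frac1{|\Lambda|}\sum_{k\ne0}\frac{|\hat f(k)|^2}{\omega(k)-1},\qquad\omega(k)-1\asymp|k|^2 .
\]
We have $A^0_Q=\int fA^0$ for $f=|Q|^{-1}\mathbf 1_Q-\chi_\eps$. This function satisfies $|\hat f(k)|\lesssim\min\{1,|k|\cell\}$ and $\|f\|_{L^2}\lesssim2^n$. The frequencies $|k|\le2^n$ thus contribute $O(n+\log\cell)$, and the others contribute $O(1)$ by Parseval's identity. This is the first bound.

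For the second, take $\hat f(k)=e^{-ik\cdot x}-\hat\chi_\eps(k)$ and subtract the same formula with $x=0$. As before, the frequencies $|k|\le1$ contribute $O(\log\cell)$. For $|k|>1$ the two numerators differ by at most $4|\hat\chi_\eps(k)|$. By Cauchy--Schwarz, these frequencies contribute $O(\|\chi_\eps\|_{L^2})=O(1)$.

For the third, the variance equals the supremum of $\langle d_nB,f\rangle^2$ over $B\in\mathcal A^0$ with $\|\nabla B\|_{L^2}\le1$. Apply \eqref{eq:poincare}.
\end{proof}

\subsection{Wick powers}\label{sec:wick}
\begin{proof}[Proof of Lemma~\ref{lem:wick}]
The functions $G_x=G(\cdot-x)$ are bounded in $H^s$ for every $s<1$, and hence in $L^r$ for every $r<\infty$. By \eqref{eq:resolvent} and \eqref{eq:H},
\[
|\cH^{-1}(x,y)-G(x-y)|\le|\langle G_x,KG_y\rangle|+2\|KG_x\|_{H^{-1}}\|KG_y\|_{H^{-1}}\preceq1 .
\]
Put $C(x,y)=2\cH^{-1}(x,y)$ and $c(x)=C(x,x)$. By \eqref{eq:riemann} with $F=1/\omega$ we have $b=2G(0)+O(1)$, and therefore $|c-b|\preceq1$.

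By Wick's theorem, the fields $X$, $X^2$, $|X|^2-c$ and $(|X|^2-2c)X$ have two-point functions $C$, $2C^2$, $|C|^2$ and $2|C|^2C$. Replacing $c$ by $b$ adds $c-b$ to the third field and $2(c-b)X$ to the fourth. So each of the four fields $u$ in the definition of $\|\Xi\|$ satisfies
\[
\bigl|\E^\phi u(x)\overline{u(y)}\bigr|\preceq(1+|G(x-y)|)^3 .
\]
For a square $Q$ of generation $n$, H\"older's inequality with exponent $2/\kappa$ gives $\E^\phi|u_Q|^2\preceq|Q|^{-\kappa/2}\lesssim2^{\kappa n}$. Now $u_Q$ is a polynomial of degree at most three in a Gaussian vector. By hypercontractivity its moments are comparable, so $\E^\phi|u_Q|^p\preceq2^{\kappa np/2}$. For $p>4/\kappa$ the claim follows from \eqref{eq:trivial}, and smaller $p$ follow by Jensen's inequality.
\end{proof}

\subsection{The vacuum polarization}\label{sec:loop}
\begin{proof}[Proof of Lemma~\ref{lem:loop}]
The Fourier mode $k$ of $B_j$ in $P_B$ maps $e^{ip\cdot x}$ to a multiple of $e^{i(p+k)\cdot x}$, with factor
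\[
V_j(p,k)=(i\eps)^{-1}\bigl(e^{i\eps p_j}-e^{-i\eps(p_j+k_j)}\bigr).
\]
Write $\alpha=\omega(p)^{1/2}$, $\beta=\omega(p+k)^{1/2}$ and $\tilde V_j(p,k)=V_j(p,k)/(\alpha\beta)$. Then $\Tr(P_gGP_BG)=\langle g,IB\rangle$, where $I$ is the matrix Fourier multiplier
\[
I_{ij}(k)=\frac1{|\T|}\sum_p\overline{\tilde V_i(p,k)}\,\tilde V_j(p,k).
\]
It suffices to show that $|I_{ij}(k)-2G(\eps e_1)\delta_{ij}|\lesssim1+|k|$.

We have $|V_j(p,k)|\le\alpha+\beta$, $|V_j(p,k)-V_j(p,0)|\le|k|$ and $|\alpha-\beta|\le|k|$. Therefore
\[
|\tilde V_j(p,k)|+|\tilde V_j(p,0)|\lesssim\alpha^{-1}+\beta^{-1},\qquad|\tilde V_j(p,k)-\tilde V_j(p,0)|\lesssim\frac{|k|}{\alpha\beta}.
\]
It follows that $|I_{ij}(k)-I_{ij}(0)|\lesssim|k|\sum_p(\alpha^{-3}+\beta^{-3})\lesssim|k|$.

At $k=0$ we use $V_j(p,0)=\partial_{p_j}\omega$ and $\partial_{p_i}\partial_{p_j}\omega=2\delta_{ij}\cos\eps p_j$. These give
\[
2G(\eps e_1)\delta_{ij}-I_{ij}(0)=\frac1{|\T|}\sum_p\partial_{p_i}\partial_{p_j}\log\omega(p).
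\]
The summand is the derivative of a periodic function, so its integral is zero. Also $|\nabla^3\log\omega|\lesssim\omega^{-3/2}$. The sum is thus $O(1)$ by \eqref{eq:riemann}.
\end{proof}

\appendix
\section{Positive expansion and Gaussian domination}\label{app:GD}

The following argument is that of \cite{CC24}, in the periodic form given in \cite{He26}.

\begin{proof}[Proof of Lemma~\ref{lem:GD}]
The weight $e^{-U_A}$ is a product of radial single-site weights and of edge factors $\exp(\frac12z+\frac12\bar z)$, where $z=\overline{\phi(x)}\,e^{i\eps A_j(x)}\phi(x+\eps e_j)$. Expand each edge factor in powers of $z$ and $\bar z$. The quartic term justifies integrating term by term. A monomial in $\phi(x)$ and $\overline{\phi(x)}$ has a nonnegative integral against a radial weight. Hence
\[
\cZ(A)=\sum_nc_ne^{i\ell_n(A)},\qquad c_n\ge0,\qquad\sum_nc_n<\infty,
\]
with real linear functionals $\ell_n$.

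The function $h\mapsto\cZ(A+h)$ is $M^{-1}\Z^2$-periodic. So $M^2\cZ_{\mathrm{av}}(A)$ is the limit of its averages over large squares. This averaging deletes the terms for which $\ell_n$ does not vanish on constant fields and leaves the others unchanged. Thus $\cZ_{\mathrm{av}}=\sum_nc_n'\cos\ell_n$ with summable $c_n'\ge0$.

For a centred real Gaussian pair $(F,\ell_n)$,
\[
\E^\gamma[e^F\cos\ell_n]=\E^\gamma[e^F]\,\E^\gamma[\cos\ell_n]\,\cos\bigl(\E^\gamma[F\ell_n]\bigr)\le\E^\gamma[e^F]\,\E^\gamma[\cos\ell_n],
\]
since $\E^\gamma[\cos\ell_n]>0$. Multiply by $c_n'$, sum over $n$, and divide by $\E^\gamma\cZ_{\mathrm{av}}$.
\end{proof}

\begin{thebibliography}{BCCKM26}

\bibitem[BC24]{BC24} B.~Bringmann and S.~Cao, \emph{Global well-posedness of the stochastic Abelian-Higgs equations in two dimensions}, arXiv:2403.16878.

\bibitem[BCCKM26]{BCCKM26} N.~Barashkov, A.~Chandra, I.~Chevyrev, A.~Koller and A.~Mohamed, \emph{A variational approach for the 2D Abelian Yang--Mills--Higgs measure}, arXiv:2609.21972.

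\bibitem[BCHZ26]{BCHZ26} B.~Bringmann, S.~Cao, M.~Hairer and W.~Zhao, \emph{Construction of the 2D non-Abelian Yang--Mills--Higgs measure via stochastic quantisation}, arXiv:2611.03640.

\bibitem[BFS79]{BFS79} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, \emph{On the construction of quantized gauge fields. I. General results}, Ann. Physics \textbf{121} (1979), 227--284.

\bibitem[BFS80]{BFS80} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, \emph{Construction of quantised gauge fields. II. Convergence of the lattice approximation}, Comm. Math. Phys. \textbf{71} (1980), 159--205.

\bibitem[BFS81]{BFS81} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, \emph{On the construction of quantized gauge fields. III. The two-dimensional abelian Higgs model without cutoffs}, Comm. Math. Phys. \textbf{79} (1981), 353--399.

\bibitem[CC24]{CC24} A.~Chandra and I.~Chevyrev, \emph{Gauge field marginal of an Abelian Higgs model}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2207.05443.

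\bibitem[DD03]{DD03} G.~Da Prato and A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. \textbf{31} (2003), 1900--1916.

\bibitem[EMR24]{EMR24} H.~Eulry, A.~Mouzard and T.~Robert, \emph{Anderson stochastic quantization equation}, arXiv:2401.12742.

\bibitem[GH21]{GH21} M.~Gubinelli and M.~Hofmanov\'a, \emph{A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory}, Comm. Math. Phys. \textbf{384} (2021), 1--75.

\bibitem[He26]{He26} Z.~He, \emph{An FBSDE approach to the two-dimensional Abelian--Higgs model}, arXiv:2611.16875.

\bibitem[MM22]{MM22} L.~Morin and A.~Mouzard, \emph{2D random magnetic Laplacian with white noise magnetic field}, arXiv:2101.05020.

\bibitem[MP19]{MP19} J.~Martin and N.~Perkowski, \emph{Paracontrolled distributions on Bravais lattices and weak universality of the 2d parabolic Anderson model}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 2058--2110.

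\bibitem[MW17]{MW17} J.-C.~Mourrat and H.~Weber, \emph{Global well-posedness of the dynamic $\Phi^4$ model in the plane}, Ann. Probab. \textbf{45} (2017), 2398--2476.

\end{thebibliography}
\end{document}
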